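\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\me}{\mathrm e}
\newcommand{\mi}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Bahri--Xu inequality fails in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In their work on the sign-changing Yamabe problem, Bahri and Xu conjectured an inequality for $p$ point charges in $\R^3$. Chen, Ge, Jia and Lu extended the conjecture to every $\R^m$. We disprove the extended conjecture by an explicit example, which works for all sufficiently large $m$ and $p$. In the positive direction, we prove the inequality for $p\le6$ in every dimension and give a short proof for $m=1$. The case $m=3$, $p\ge7$ is left open, but we show that in $\R^3$ the analogous statement for the kernel $|x-y|^{-s}$ is false for a dense set of exponents $s>0$.
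\end{abstract}

\maketitle

\section{Introduction}

After stereographic projection, the Yamabe equation on $S^3$ becomes
\[
\Delta u+u^5=0\qquad\text{in }\R^3.
\]
The associated variational problem is not compact, because a sum of highly concentrated solutions is nearly a solution. Bahri and Xu \cite{BX07} developed a Morse lemma at infinity, which describes the functional near such sums when the solutions may change sign. The interaction of solutions concentrating at points $x_1,\dots,x_p$ involves the matrix
\[
A=(a_{ij})_{1\le i,j\le p},\qquad a_{ii}=0,\qquad a_{ij}=\frac1{|x_i-x_j|}\quad(i\ne j).
\]
One of their hypotheses \cite[p.~4, Conjecture 2]{BX07} is the case $m=3$ of the following statement. The version for all $m$ is Conjecture 1.1 of Chen, Ge, Jia and Lu \cite{CGJL}.

\begin{conj}\label{conj}
For $p\ge2$ and $m\ge1$ there is $c(p,m)>0$ such that
\begin{equation}\label{eq:conj}
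|AU|^2+\sup_{1\le i\le p}\Big|U^{\mathrm T}\frac{\partial A}{\partial x_i}U\Big|
\ge c(p,m)\sum_{i\ne j}\frac{u_j^2}{|x_i-x_j|^2}
\end{equation}
for all distinct $x_1,\dots,x_p\in\R^m$ and all $U=(u_1,\dots,u_p)^{\mathrm T}\in\R^p$.
\end{conj}

Write $r_{ij}=|x_i-x_j|$. The inequality reads $I_1\ge c(p,m)I_2$, where
\[
I_1=\sum_i\Big|\sum_{j\ne i}\frac{u_j}{r_{ij}}\Big|^2
+2\sup_i\Big|u_i\sum_{j\ne i}u_j\frac{x_i-x_j}{r_{ij}^3}\Big|,
\qquad I_2=\sum_{i\ne j}\frac{u_j^2}{r_{ij}^2}.
\]
We regard $u_j$ as a charge placed at $x_j$.

\begin{defn}
Let $s>0$. A system of $p\ge2$ nonzero real charges $u_i$ at distinct points $x_i$ is an \emph{$s$-null configuration} if
\begin{equation}\label{eq:null}
\sum_{j\ne i}\frac{u_j}{r_{ij}^{s}}=0,\qquad
\sum_{j\ne i}u_j\frac{x_i-x_j}{r_{ij}^{s+2}}=0,\qquad 1\le i\le p.
\end{equation}
The two sums are called the \emph{potential} and the \emph{field} at $x_i$. When $s$ is not mentioned, $s=1$.
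\end{defn}

A null configuration has $I_1=0<I_2$, so it violates \eqref{eq:conj}.

Xu \cite{Xu06} proved the conjecture for three points. Chen, Ge, Jia and Lu showed that null configurations are the only obstruction to it, and transferred the problem to the sphere \cite[Theorems 1.1 and 1.2]{CGJL}. They also treated the cases $m=1$ and $p=4,5$ \cite[Theorems 3.2 and 3.3]{CGJL}; see, however, Remark~\ref{rmk:gap} below. We know of no later progress.

Our main result, proved in Section~\ref{sec:2}, is that Conjecture~\ref{conj} is false.

\begin{thm}\label{thm:A}
Let $m_0=1\,059\,611\,957$ and $p_0=4\,338\,557\,089$. There is a null configuration of $p_0$ points in $\R^{m_0}$. For every $m\ge m_0$ and every $p\ge p_0$, inequality \eqref{eq:conj} holds with no positive constant.
\end{thm}

Despite its size, the example can be checked by hand. It consists of mutually orthogonal copies of seven spherical configurations, and the whole system \eqref{eq:null} reduces to one linear relation in $\mathbb Q(\sqrt2,\sqrt3)$. We do not expect $m_0$ and $p_0$ to be optimal.

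Section~\ref{sec:3} concerns few points and low dimensions. There we prove the following two theorems.

\begin{thm}\label{thm:B}
Conjecture~\ref{conj} holds for $m=1$ and all $p$, and for $p\le6$ and all $m$.
\end{thm}

\begin{thm}\label{thm:C}
The set of $s$ for which $\R^3$ contains an $s$-null configuration is dense in $(0,\infty)$.
\end{thm}

\begin{rmk}
We do not decide the original case $m=3$ for $p\ge7$. By Theorem~\ref{thm:C}, the left side of \eqref{eq:conj} can vanish in $\R^3$ with $U\neq0$ once the entries $r_{ij}^{-1}$ of $A$ are replaced by $r_{ij}^{-s}$, for suitable $s$ arbitrarily close to $1$. So no proof for $m=3$ and all $p$ can extend to an interval of exponents.
\end{rmk}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:2}

We begin with the Kelvin invariance of \eqref{eq:null}. For $s=1$ it is due to \cite[Proposition 2.3 and Theorem 3.1]{CGJL}; we recall it in a form that will be used again in Section~\ref{sec:3}.

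Let $\Q$ be the $(m+2)$-dimensional space of functions $f(x)=a|x|^2+\ip bx+c$ on $\R^m$. Those vanishing at $x_i$ are spanned by $|x-x_i|^2$ and the coordinates of $x-x_i$. Hence \eqref{eq:null} is equivalent to
\begin{equation}\label{eq:Q}
\sum_{j\ne i}\frac{u_jf(x_j)}{r_{ij}^{s+2}}=0
\qquad\text{for all $i$ and all $f\in\Q$ with $f(x_i)=0$.}
\end{equation}
Suppose that no $x_j$ is the origin, and put
\[
x_j^*=\frac{x_j}{|x_j|^2},\qquad u_j^*=\frac{u_j}{|x_j|^s},\qquad
f^*(x)=a+\ip bx+c|x|^2.
\]
Then $f^*(x_j^*)=f(x_j)/|x_j|^2$ and $|x_i^*-x_j^*|=r_{ij}/(|x_i||x_j|)$, so that
\begin{equation}\label{eq:kelvin}
\frac{u_j^*f^*(x_j^*)}{|x_i^*-x_j^*|^{s+2}}=|x_i|^{s+2}\,\frac{u_jf(x_j)}{r_{ij}^{s+2}}.
\end{equation}

\begin{lem}\label{lem:kelvin}
\begin{enumerate}
\item If $(x_j,u_j)$ is $s$-null, so is $(x_j^*,u_j^*)$.
\item If a sphere in $\R^{m+1}$ contains an $s$-null configuration of $p$ points, so does $\R^m$.
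\item A system of at least two nonzero charges on the unit sphere is $s$-null as soon as the field vanishes at each of its points.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:Q} and \eqref{eq:kelvin}. For (2), move the origin to an unoccupied point of the sphere; the points $x_j^*$ then lie in a hyperplane. On the unit sphere $2\ip{x_i}{x_i-x_j}=r_{ij}^2$, so the potential at $x_i$ is the inner product of the field with $2x_i$. This gives (3).
\end{proof}

For the rest of this section $s=1$. The example is assembled from pieces of the following kind.

\begin{defn}
A nonempty finite set $Y$ of unit vectors in a Euclidean space is a \emph{block} if $\sum_{y\in Y}y=0$ and there is a number $K=K(Y)\ne1$ such that
\begin{equation}\label{eq:block}
\frac1{|Y|}\sum_{z\in Y\setminus\{y\}}\frac{y-z}{(1-\ip yz)^{3/2}}=Ky
\qquad\text{for all }y\in Y.
\end{equation}
The \emph{weight} of the block is $h(Y)=1/(1-K(Y))$.
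\end{defn}

\begin{prop}\label{prop:join}
Let $Y_a\subset\R^{d_a}$, $1\le a\le N$, be blocks, not necessarily different, such that
\begin{equation}\label{eq:one}
h(Y_1)+\dots+h(Y_N)=1.
\end{equation}
Then there is a null configuration of $\sum_a|Y_a|$ points in $\R^{d_1+\dots+d_N-1}$.
\end{prop}

\begin{proof}
Regard $Y_a$ as a subset of the $a$-th summand of the orthogonal sum $\R^{d_1}\oplus\dots\oplus\R^{d_N}$. Write $h_a=h(Y_a)$ and $K_a=K(Y_a)$, and give each $z\in Y_a$ the charge $u_z=h_a/|Y_a|\ne0$.

Fix $y\in Y_a$. We have $|y-z|^2=2(1-\ip yz)$ for every point $z$ of the system, and $\ip yz=0$ if $z\in Y_b$ with $b\ne a$. Since each $Y_b$ has sum zero,
\[
2^{3/2}\sum_{z\ne y}u_z\frac{y-z}{|y-z|^3}
=h_aK_a\,y+\sum_{b\ne a}h_b\,y
=\Big(\sum_bh_b-1\Big)y=0.
\]
Here we used $h_aK_a=h_a-1$. Now apply parts (3) and (2) of Lemma~\ref{lem:kelvin}.
\end{proof}

\begin{rmk}
Placing equilibria in orthogonal subspaces is a familiar device in the curved $N$-body problem; see for instance \cite[Example 3]{Zhu}. The blocks below are also known objects. They are balanced configurations in the sense of Leech, and the sets $L(q,g)$ are spectral embeddings of strongly regular graphs of Latin square type. That spectral embeddings of strongly regular graphs are balanced was observed in \cite{CEKS}. Our task is to solve \eqref{eq:one} exactly.
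\end{rmk}

Let $\Delta_n\subset\R^{n-1}$ be the regular simplex: $n$ unit vectors with sum zero and mutual inner products $-1/(n-1)$. Let $H\subset\R^2$ be the regular hexagon in the unit circle.

For a prime power $q$ and $2\le g\le q$, choose pairwise non-proportional linear forms $\ell_1,\dots,\ell_g$ on $\mathbb F_q^2$. Label the points of $\Delta_q$ as $e(c)$, $c\in\mathbb F_q$. Let $L(q,g)\subset\R^{g(q-1)}$ consist of the unit vectors
\[
y_\xi=\frac1{\sqrt g}\big(e(\ell_1(\xi)),\dots,e(\ell_g(\xi))\big),\qquad \xi\in\mathbb F_q^2 .
\]

\begin{lem}\label{lem:blocks}
The set $L(q,g)$ has $q^2$ elements. Each of $\Delta_n$, $H$, $L(q,g)$ has sum zero and satisfies \eqref{eq:block}, with
\begin{gather*}
K(\Delta_n)=\Big(1-\frac1n\Big)^{3/2},\qquad K(H)=\frac{15\sqrt2+4\sqrt6}{36},\\
K(L(q,g))=\frac1q\Big(1-\frac1q\Big)^{3/2}\Big(q-g+1+g\sqrt{\frac g{g-1}}\,\Big).
\end{gather*}
\end{lem}

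\begin{proof}
For $\Delta_n$, use $1-\ip yz=n/(n-1)$ and $\sum_z(y-z)=ny$.

For $H$, the reflection fixing $y$ shows that the left side of \eqref{eq:block} is a multiple of $y$. Its inner product with $y$ is
\[
\frac16\sum_{z\ne y}(1-\ip yz)^{-1/2}=\frac16\Big(2\sqrt2+2\sqrt{\tfrac23}+\tfrac1{\sqrt2}\Big),
\]
which is the stated value.

Consider $L(q,g)$. Each $\ell_k$ takes every value $q$ times, so $\sum_\xi y_\xi=0$. If $\xi\ne\eta$, the number $j$ of indices $k$ with $\ell_k(\xi)=\ell_k(\eta)$ is $0$ or $1$, and
\[
1-\ip{y_\xi}{y_\eta}=\frac q{q-1}\cdot\frac{g-j}g>0 .
\]
In particular the $y_\xi$ are distinct. Write $\eta\sim\xi$ when $j=1$. On the line $\{\eta:\ell_k(\eta)=\ell_k(\xi)\}$ each of the other forms takes every value once. So the sum of $y_\eta$ over this line is $q$ times the projection of $y_\xi$ to the $k$-th factor $\R^{q-1}$. Adding over the $g$ lines gives
\[
\sum_{\eta\sim\xi}(y_\xi-y_\eta)=(g-1)q\,y_\xi,
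\qquad\text{while}\qquad
\sum_{\eta}(y_\xi-y_\eta)=q^2y_\xi .
\]
Hence the left side of \eqref{eq:block} equals
\[
\frac1{q^2}\Big(1-\frac1q\Big)^{3/2}
\Big[q^2+\Big(\Big(\frac g{g-1}\Big)^{3/2}-1\Big)(g-1)q\Big]y_\xi,
\]
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use $H$ and six other blocks. By Lemma~\ref{lem:blocks},
\begin{align*}
K(\Delta_2)&=\frac{\sqrt2}4, & K(L(9,2))&=\frac{64+128\sqrt2}{243},\\
K(\Delta_3)&=\frac{2\sqrt6}9, & K(L(25,3))&=\frac{432+1104\sqrt6}{3125},\\
K(\Delta_4)&=\frac{3\sqrt3}8, & K(L(49,4))&=\frac{1536+8832\sqrt3}{16807}.
\end{align*}
The weights of the three blocks on the right are
\[
\frac{243}{179-128\sqrt2},\qquad
\frac{3125}{2693-1104\sqrt6},\qquad
\frac{16807}{15271-8832\sqrt3}.
\]
To rationalize these and $h(H)=36/(36-15\sqrt2-4\sqrt6)$, note that
\begin{gather*}
179^2-2\cdot128^2=-727,\qquad 2693^2-6\cdot1104^2=-60647,\\
15271^2-3\cdot8832^2=-809231,\\
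(36-15\sqrt2-4\sqrt6)(900+471\sqrt2+288\sqrt3+220\sqrt6)=6\cdot2165 .
\end{gather*}
We obtain the following table. In it $d$ is the dimension of the space containing $Y$, the integer $\delta$ clears the denominator of $h(Y)$, and the last column defines a multiplier $n$.
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|r|r|r|c|r}
$Y$ & $d$ & $|Y|$ & $\delta$ & $\delta\,h(Y)$ & $n$\\ \hline
$\Delta_2$ & 1 & 2 & 7 & $8+2\sqrt2$ & 9985302\\
$\Delta_3$ & 2 & 3 & 19 & $27+6\sqrt6$ & 3844800\\
$\Delta_4$ & 3 & 4 & 37 & $64+24\sqrt3$ & 3491456\\
$H$ & 2 & 6 & 2165 & $5400+2826\sqrt2+1728\sqrt3+1320\sqrt6$ & 37410\\
$L(9,2)$ & 16 & 81 & 727 & $-43497-31104\sqrt2$ & 4041\\
$L(25,3)$ & 72 & 625 & 60647 & $-8415625-3450000\sqrt6$ & 21\\
$L(49,4)$ & 192 & 2401 & 809231 & $-256659697-148439424\sqrt3$ & 1
\end{tabular}
\end{center}
Take $n\delta$ copies of each block. In the total weight $\sum n\delta\,h(Y)$, the coefficients of $\sqrt2$, $\sqrt3$ and $\sqrt6$ are, respectively,
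\begin{align*}
19970604+105720660-125691264&=0,\\
83794944+64644480-148439424&=0,\\
23068800+49381200-72450000&=0.
\end{align*}
The rational part is
\begin{multline*}
(79882416+103809600+223453184+202014000)\\
-(175771377+176728125+256659697)\\
=609159200-609159199=1.
\end{multline*}
Thus \eqref{eq:one} holds. Since $\sum n\delta d=m_0+1$ and $\sum n\delta|Y|=p_0$, Proposition~\ref{prop:join} gives a null configuration $(x_j,u_j)$ of $p_0$ points in $\R^{m_0}$, and hence in every $\R^m$ with $m\ge m_0$.

Finally let $p>p_0$. By \eqref{eq:null} there are charges of both signs, so the function $\phi(x)=\sum_ju_j/|x-x_j|$ takes both signs. The complement of any finite set in $\R^m$ is connected, so $\phi$ has infinitely many zeros. Add $p-p_0$ of these zeros to the configuration, each with charge $0$. We still have $I_1=0<I_2$.
\end{proof}

\section{Few points and low dimensions}\label{sec:3}

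The following reduction is essentially \cite[Theorem 1.1]{CGJL}. To keep the paper self-contained, we give a short proof by compactness.

\begin{prop}\label{prop:reduce}
If $\R^m$ contains no null configuration of at most $p$ points, then Conjecture~\ref{conj} holds for the pair $(p,m)$.
\end{prop}

\begin{proof}
Suppose that $I_1/I_2\to0$ along a sequence of systems. Let $d_j=\min_{i\ne j}r_{ij}$, and scale the charges so that $\max_j|u_j|/d_j=1$. Then $I_2\le p^2$, so $I_1\to0$. After passing to a subsequence, each $x_j$ has a nearest neighbour with a fixed index, all ratios of mutual distances converge in $[0,\infty]$, and
\[
\frac{u_j}{d_j}\to w_j,\qquad \frac{d_j}{r_{ij}}\to\theta_{ij}\in[0,1],\qquad
\frac{x_i-x_j}{r_{ij}}\to e_{ij}.
\]
The set $S=\{j:w_j\ne0\}$ is not empty, and $I_1\to0$ gives
\begin{align}
\sum_{j\in S\setminus\{i\}}\theta_{ij}w_j&=0,\qquad 1\le i\le p,\label{eq:lim1}\\
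\sum_{j\in S\setminus\{i\}}\theta_{ij}\theta_{ji}w_je_{ij}&=0,\qquad i\in S.\label{eq:lim2}
\end{align}

Write $i\preceq j$ if $r_{ij}=O(d_j)$, that is, if $i=j$ or $\theta_{ij}>0$. This implies $d_i=O(d_j)$, so $\preceq$ is transitive. Moreover,
\begin{equation}\label{eq:chain}
\text{if $i\preceq j$ and $i\preceq k$, then $j\preceq k$ or $k\preceq j$.}
\end{equation}
Indeed, if for instance $d_j=O(d_k)$, then $r_{jk}\le r_{ij}+r_{ik}=O(d_k)$.

Divide $S$ into classes, putting $i$ and $j$ together when $i\preceq j\preceq i$. The classes are partially ordered by $\preceq$. Given a class $C$, fix $l\in C$ and put
\[
y_j=\lim\frac{x_j-x_l}{d_l},\qquad v_j=\lim\frac{u_j}{d_l},\qquad j\in C.
\]
These are distinct points with nonzero charges. By \eqref{eq:lim2}, the field of this system vanishes at each of its points. Its potential at $y_i$ is $\sum_{j\in C\setminus\{i\}}\theta_{ij}w_j$.

For a maximal class these potentials vanish by \eqref{eq:lim1}. By hypothesis, such a class therefore consists of a single index $k$. Let $x_i$ be the nearest neighbour of $x_k$. Then $\theta_{ik}=1$, so \eqref{eq:lim1} provides $j\in S\setminus\{k\}$ with $i\preceq j$. By \eqref{eq:chain} and maximality, $j$ lies strictly below $k$.

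Now let $C$ be maximal among the classes strictly below $\{k\}$. By \eqref{eq:chain}, if $i\in C$, $j\in S$ and $i\preceq j$, then $j\in C\cup\{k\}$. For $i\in C$ and $j \in C\setminus\{i\}$ we have $r_{ij}=O(d_i)$, and $d_i=o(r_{ik})$ because $\theta_{ki}=0$. Hence $\theta_{ik}>0$ does not depend on $i\in C$. Put $w=\theta_{ik}w_k\ne0$. By \eqref{eq:lim1}, the system $(y_j,v_j)_{j\in C}$ has potential $-w$ at each of its points.

For an affine function $f(y)=\ip by+c$, the vector field $\xi(y)=f(y)y-\frac12|y|^2b$ satisfies
\[
\ip{\xi(y)-\xi(z)}{y-z}=\tfrac12\big(f(y)+f(z)\big)|y-z|^2 .
\]
Pairing the field at $y_i$ with $v_i\xi(y_i)$ and summing over $i\in C$, we get
\begin{equation}\label{eq:moments}
0=\sum_{i<j}v_iv_j\frac{f(y_i)+f(y_j)}{2|y_i-y_j|}=-\frac w2\sum_iv_if(y_i).
\end{equation}
Translate so that no $y_j$ is the origin. Consider the charges $v_j^*$ at $y_j^*$, together with the charge $w$ at the origin. We check \eqref{eq:Q} for this system and the function $f^*$, where $f=a|y|^2+\ip by+c$. If $f^*(y_i^*)=0$, then $f(y_i)=0$, and by \eqref{eq:kelvin} the sum at $y_i^*$ is $|y_i|^3(-aw+aw)=0$. If $f^*(0)=0$, then $f$ is affine, and the sum at the origin is $\sum_jv_jf(y_j)$, which vanishes by \eqref{eq:moments}. We have found a null configuration of $|C|+1\le p$ points, a contradiction.
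\end{proof}

\subsection{Case 1. $m=1$}

\begin{prop}\label{prop:line}
There is no null configuration in $\R$.
\end{prop}

\begin{proof}
Suppose there is one. Some two adjacent charges have opposite signs, so $\phi(x)=\sum_ju_j/|x-x_j|$ has a zero between them. Take this zero as the origin and apply Lemma~\ref{lem:kelvin}(1). The new charges have sum $\phi(0)=0$. We may therefore assume that $\sum_ju_j=0$ and $x_1<\dots<x_p$. Writing each distance as a sum of consecutive gaps, we find
\begin{equation}\label{eq:neg}
\sum_{i\ne j}u_iu_jr_{ij}=-2\sum_{k=1}^{p-1}(x_{k+1}-x_k)(u_1+\dots+u_k)^2<0 .
\end{equation}

On the other hand, let $F(x,y)=x^2(x-y)(x-3y)$. Then $F(x,y)+F(y,x)=(x-y)^4$, and $F(x_i,\cdot)$ is an element of $\Q$ vanishing at $x_i$. By \eqref{eq:Q},
\[
\sum_{i\ne j}u_iu_jr_{ij}=\sum_{i\ne j}u_iu_j\frac{(x_i-x_j)^4}{r_{ij}^3}
=2\sum_iu_i\sum_{j\ne i}\frac{u_jF(x_i,x_j)}{r_{ij}^3}=0 .
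\]
This contradicts \eqref{eq:neg}.
\end{proof}

\begin{rmk}\label{rmk:gap}
We have not quoted \cite[Theorem 3.2]{CGJL} because its proof, in the arXiv version, has a gap. In the notation used there, equation (3.3) is deduced from
\[
\sum_{k\ne s}\sgn(k-s)\frac{y_k-y_s}{|y_k-y_s|^2}\,w_k=0,
\qquad y_k=\me^{\mi\alpha_k},\quad w_k=\me^{-\mi\alpha_k/2}v_k,
\]
by taking a real inner product as if the $w_k$ were real. In fact the $k$-th term equals $\mi\me^{\mi\alpha_s/2}v_k/|y_k-y_s|$, so this identity only says that the potential vanishes. The cases $p=4,5$ in \cite{CGJL} rest on the case $m=1$, which Proposition~\ref{prop:line} now supplies.
\end{rmk}

\subsection{Case 2. $p\le6$}

We need a version of Descartes' rule of signs. Its proof is Laguerre's classical argument.

\begin{lem}\label{lem:descartes}
Let $\gamma>0$, let $\sigma_1,\dots,\sigma_n$ be strictly monotone, and let $Z_1,\dots,Z_n$ be nonzero real numbers. On the interval where all $1+\sigma_at$ are positive, the number of zeros of $\psi(t)=\sum_aZ_a(1+\sigma_at)^{-\gamma}$ is at most the number of sign changes of $Z_1,\dots,Z_n$.
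\end{lem}

\begin{proof}
We use induction on the number of sign changes, for all $\gamma$ at once. If there is none, the claim is clear. Otherwise choose $b$ with $Z_bZ_{b+1}<0$, and $\sigma$ strictly between $\sigma_b$ and $\sigma_{b+1}$. Then $1+\sigma t>0$ on the interval, and
\[
\frac{d}{dt}\big[(1+\sigma t)^\gamma\psi(t)\big]
=\gamma(1+\sigma t)^{\gamma-1}\sum_a(\sigma-\sigma_a)Z_a(1+\sigma_at)^{-\gamma-1}.
\]
The new coefficients have one sign change fewer, and Rolle's theorem completes the induction.
\end{proof}

In the next proof, $M$ is a rescaled stress matrix, of the kind used for Dziobek configurations in celestial mechanics. The zero count follows the classical proof that an oscillation matrix has simple eigenvalues.

\begin{prop}\label{prop:rank}
If a null configuration of $p$ points in $\R^m$ lies in no hyperplane and on no sphere, then $p\ge m+5$.
\end{prop}

\begin{proof}
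Define a symmetric $p\times p$ matrix $M$ by
\[
M_{ij}=r_{ij}^{-3}\quad(i\ne j),\qquad M_{ii}=-\frac1{u_i}\sum_{j\ne i}u_jr_{ij}^{-3}.
\]
Applying \eqref{eq:Q} to $f-f(x_i)$ gives
\begin{equation}\label{eq:ker}
\sum_jM_{ij}u_jf(x_j)=0\qquad\text{for all $i$ and all }f\in\Q .
\end{equation}
By hypothesis no nonzero $f\in\Q$ vanishes at all the $x_j$, so $\dim\ker M\ge m+2$. It remains to show that $\rank M\ge3$.

Suppose that $\rank M\le2$. By the Perron--Frobenius theorem, applied to $M+cI$ with $c$ large, the largest eigenvalue of $M$ is simple and has an eigenvector with positive entries. This eigenvalue is positive, since $0$ is a multiple eigenvalue. The spectral decomposition of $M$ can therefore be written as
\[
M_{ij}=\lambda_i\lambda_j(1+\varepsilon t_it_j),\qquad \lambda_i>0,\quad \varepsilon=\pm1,
\]
where the vectors $(\lambda_j)$ and $(\lambda_jt_j)$ lie in the row space of $M$. (If the rank is $1$, all $t_j$ are $0$.) For $i\ne j$ we have $1+\varepsilon t_it_j>0$ and $r_{ij}^2=M_{ij}^{-2/3}$.

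Taking for $f$ in \eqref{eq:ker} the squared distance to a point of the configuration, we see that $\sum_{j\ne i}r_{ij}^2u_jg_j=0$ for every $i$ and every vector $(g_j)$ in the row space. Hence, for all real $\alpha$ and $\beta$,
\begin{equation}\label{eq:dual}
\sum_{j\ne i}\frac{z_j}{(1+\varepsilon t_it_j)^{2/3}}=0\quad(1\le i\le p),
\qquad z_j=u_j\lambda_j^{1/3}(\alpha+\beta t_j).
\end{equation}
If all $t_j$ are equal, take $\alpha=1$, $\beta=0$. Then $\sum_{j\ne i}z_j=0$ for all $i$, which forces $z=0$, a contradiction.

So let $\tau_1<\dots<\tau_k$, $k\ge2$, be the distinct values of the $t_j$. Take $\alpha=-\tau_1$, $\beta=1$, so that $z_j=0$ exactly when $t_j=\tau_1$. Put
\[
Z_a=\sum_{j:\,t_j=\tau_a}z_j,\qquad
\psi(t)=\sum_{a=2}^k\frac{Z_a}{(1+\varepsilon\tau_at)^{2/3}},
\]
and let $J$ be the open interval on which $1+\varepsilon\tau_at>0$ for $2\le a\le k$. For $1<a<k$ the function $1+\varepsilon\tau_at$ is positive at $\tau_1$ and at $\tau_k$, hence on $[\tau_1,\tau_k]$. The function $1+\varepsilon\tau_kt$ is positive on $[\tau_1,\tau_{k-1}]$. Thus $\tau_1,\dots,\tau_{k-1}\in J$, and $\psi(\tau_1)=0$ by \eqref{eq:dual}.

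If $a\ge2$ and $\tau_a\in J$, then \eqref{eq:dual} gives
\[
\psi(\tau_a)=z_i(1+\varepsilon\tau_a^2)^{-2/3}\qquad\text{whenever }t_i=\tau_a .
\]
So these $z_i$ are equal, $Z_a\ne0$, and $\psi(\tau_a)$ has the sign of $Z_a$.

If $\tau_k\notin J$, then $1+\varepsilon\tau_k^2\le0$. In that case only one index $i$ has $t_i=\tau_k$, so $Z_k\ne0$. The right endpoint of $J$ lies in $(\tau_{k-1},\tau_k]$, and only the last term of $\psi$ is unbounded there. Hence $\psi$ has the sign of $Z_k$ just to the left of this endpoint.

In both cases $\psi$ takes the signs of $Z_2,\dots,Z_k$, in this order, at points of $J$ to the right of its zero $\tau_1$. So $\psi$ has more zeros in $J$ than $Z_2,\dots,Z_k$ has sign changes, contrary to Lemma~\ref{lem:descartes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The case $m=1$ follows from Propositions~\ref{prop:reduce} and~\ref{prop:line}. Suppose that some $\R^m$ contains a null configuration of at most six points, and take $m$ minimal. Then $m\ge2$ by Proposition~\ref{prop:line}. By minimality and Lemma~\ref{lem:kelvin}(2), the configuration lies in no hyperplane and on no sphere. By Proposition~\ref{prop:rank} it has at least seven points, a contradiction. Proposition~\ref{prop:reduce} now gives the result for $p\le6$.
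\end{proof}

\subsection{Case 3. $m=3$, other exponents}

We place alternating charges on a lattice in the Clifford torus. Torus symmetry was used to construct sign-changing solutions of the Yamabe equation in \cite{DMPP}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $k,l$ be positive even integers. For $(a,b)\in\Z^2$ put $\alpha=\pi a/k$, $\beta=\pi b/l$, and place the charge $(-1)^a$ at
\[
y(a,b)=\tfrac1{\sqrt2}\big(\me^{\mi(\alpha+\beta)},\me^{\mi(\alpha-\beta)}\big)\in S^3\subset\mathbb C^2 .
\]
The distinct points correspond to the elements of $\Z^2/\Lambda$, where $\Lambda$ is generated by $(k,l)$ and $(k,-l)$. The charges are well defined because $k$ is even.

Translations of $\Z^2$ act transitively on the points by orthogonal maps, each of which multiplies all charges by a common sign. Complex conjugation and the exchange of the two coordinates preserve the charged system, and their common fixed vectors are the real multiples of $y(0,0)$. So, for every exponent $s$, the field at $y(0,0)$ is such a multiple. Its inner product with $2y(0,0)$ is the potential
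\[
E_{k,l}(s)=\sum_{0\ne(a,b)\in\Z^2/\Lambda}(-1)^aR^{-s/2},\qquad R=2-2\cos\alpha\cos\beta .
\]
Thus the system is $s$-null whenever $E_{k,l}(s)=0$. By Lemma~\ref{lem:kelvin}(2), it suffices to show that every open interval $I\subset(0,\infty)$ contains a zero of some $E_{k,l}$.

Fix $s>0$ and a rational $\tau>0$, and let $k,l\to\infty$ with $k/l=\tau$. Put
\[
f_k(a,b)=(k^2R/\pi^2)^{-s/2},\qquad f(a,b)=(a^2+\tau^2b^2)^{-s/2},
\]
with $f_k=0$ on $\Lambda$ and $f(0,0)=0$. Then $f_k\to f$ pointwise. Let
\[
Df(a,b)=\tfrac14\big(2f(a,b)-f(a+1,b)-f(a-1,b)\big).
\]
Shifting the index $a$ gives
\[
(\pi/k)^sE_{k,l}(s)=\sum_{\Z^2/\Lambda}(-1)^aDf_k(a,b).
\]
We sum over the representatives with $-\pi<\alpha\pm\beta\le\pi$. On the larger region $|\alpha|+|\beta|\le3\pi/2$ we have $R\ge c(\alpha^2+\beta^2)$ with $c>0$, as well as $|\partial_\alpha R|\le2|\alpha|$ and $|\partial_\alpha^2R|\le2$. Therefore $|\partial_\alpha^2R^{-s/2}|\le C(\alpha^2+\beta^2)^{-s/2-1}$ there. It follows that
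\[
|Df_k(a,b)|\le C'(1+|a|+|b|)^{-s-2}
\]
for all representatives, with $C'$ independent of $k$. By dominated convergence,
\begin{equation}\label{eq:limit}
(\pi/k)^sE_{k,l}(s)\longrightarrow Z(s,\tau):=\sum_{\Z^2}(-1)^aDf(a,b).
\end{equation}

For every real $\tau>0$ the last series is holomorphic in $\operatorname{Re}s>0$, and for $\operatorname{Re}s>2$ it equals $\sum(-1)^af(a,b)$. Let $\vartheta_\pm(t)=\sum_{n\in\Z}(\pm1)^n\me^{-n^2t}$. Then $\vartheta_-<1$, and Poisson summation gives
\[
\vartheta_-(t)=\sqrt{\pi/t}\,\sum_{n\in\Z}\me^{-\pi^2(n+1/2)^2/t}>0 .
\]
In particular $\vartheta_-(t)\vartheta_+(\tau^2t)$ tends rapidly to $0$ as $t\to0$. We have
\begin{equation}\label{eq:mellin}
\Gamma(s/2)Z(s,\tau)=\int_0^\infty\big(\vartheta_-(t)\vartheta_+(\tau^2t)-1\big)t^{s/2-1}\,dt,
\end{equation}
for $\operatorname{Re}s>2$ by termwise integration, and for $\operatorname{Re}s>0$ by analytic continuation. Two consequences follow.
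\begin{enumerate}
\item For fixed $s>0$, $Z(s,\tau)$ is continuous and strictly decreasing in $\tau$. By monotone convergence it tends to $+\infty$ as $\tau\to0$, and to a negative limit as $\tau\to\infty$.
\item For fixed $\tau$, $Z(s,\tau)\to-1$ as $s\to0^+$. Hence the analytic function $Z(\cdot,\tau)$ vanishes identically on no interval.
\end{enumerate}

Choose $s_1\in I$. By (1) there is $\tau_1$ with $Z(s_1,\tau_1)=0$, and by (2) there is $s_2\in I$ with $Z(s_2,\tau_1)\ne0$. By (1) again, a rational $\tau$ close to $\tau_1$ and on the appropriate side of it satisfies $Z(s_1,\tau)Z(s_2,\tau)<0$. By \eqref{eq:limit}, $E_{k,l}(s_1)E_{k,l}(s_2)<0$ for large even $k,l$ with $k/l=\tau$. So $E_{k,l}$ has a zero in $I$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BX07}
A. Bahri and Y. Xu, \emph{Recent Progress in Conformal Geometry}, Imperial College Press, London, 2007.

\bibitem{CGJL}
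H. Chen, J. Q. Ge, K. Jia and Z. Q. Lu, \emph{On a conjecture of Bahri--Xu}, arXiv:2101.10023.

\bibitem{CEKS}
H. Cohn, N. D. Elkies, A. Kumar and A. Sch\"urmann, \emph{Point configurations that are asymmetric yet balanced}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2863--2872.

\bibitem{DMPP}
M. del Pino, M. Musso, F. Pacard and A. Pistoia, \emph{Torus action on $S^n$ and sign-changing solutions for conformally invariant equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 209--237.

\bibitem{Xu06}
Y. Xu, \emph{Note on an inequality}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 629--639.

\bibitem{Zhu}
S. Zhu, \emph{Dziobek equilibrium configurations on a sphere}, arXiv:1705.03987.

\end{thebibliography}

\end{document}
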